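\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\hth}{\hat\theta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[dHYM and scalar curvature on abelian varieties]{Deformed Hermitian Yang-Mills connections and scalar curvature on abelian varieties:\\ existence and non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Schlitzer and Stoppa coupled the deformed Hermitian Yang-Mills (dHYM) equation to scalar curvature. They solved the resulting system on abelian surfaces, with an invariant source term, when the two cohomology classes involved are sufficiently close. We prove existence and uniqueness on abelian surfaces for every class, every positive coupling constant and every source term with the correct mean, and deduce the corresponding results for the large and small radius limits. We then show that this statement is false in each dimension $n\geq 3$, with phases arbitrarily close to the critical one. The same construction shows that solvability of the subcritical dHYM equation itself depends on the K\"ahler metric, and not only on its class.
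\end{abstract}
\maketitle

\section{Introduction}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $F$ be a closed real $(1,1)$-form, with eigenvalues $\lambda_j$ relative to $\omega$. The \emph{Lagrangian phase} and the \emph{radius function} are
\[
\Theta=\sum_j\arctan\lambda_j,\qquad r=\prod_j\sqrt{1+\lambda_j^2},
\]
so that $(\omega+\ii F)^n=re^{\ii\Theta}\omega^n$. The dHYM equation asks for a representative of $[F]$ with constant phase. Using a moment map for the extended gauge group, Schlitzer and Stoppa \cite{SS} derived the system
\begin{equation}\label{intro}
\begin{cases}
\Theta=\hth \mod 2\pi\\
s(\omega)-\alpha r=f,
\end{cases}
\end{equation}
in which both $\omega$ and $F$ vary in their classes. Here $s$ is the scalar curvature, $\alpha>0$ is a coupling constant and $f$ is a source term.

Their existence theory concerns $U(1)^n$-invariant solutions on abelian varieties, with the source prescribed in symplectic coordinates. In this setting Feng and Sz\'ekelyhidi \cite{FS} showed that the scalar curvature alone can be prescribed freely, subject only to the condition on its mean. The natural question is whether the same holds for \eqref{intro}, for all classes and all $\alpha>0$. On surfaces, \cite[Theorem 11]{SS} gives a solution when $[F]$ is a K\"ahler class close to $[\omega]$, the phase lies in a given quadrant and $\alpha$ is small like $\cos\hth$. The case of a source depending on one variable is \cite[Theorem 15]{SS}.

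We answer the question in every dimension. The answer is positive for $n=2$ (Theorem \ref{surf}) and negative for all $n\geq3$ (Theorem \ref{non}). For $n=1$ the radius is constant and the problem is that of \cite{FS}.

Later work on \eqref{intro} includes that of Scarpa and Stoppa \cite{ScS}, who solve it on uniformly K-stable toric surfaces and threefolds for small $[F]$ and a bounded range of $\alpha$. Scarpa \cite{Sc} introduced a K-energy for it, proved convexity along geodesics and obtained uniqueness in some cases. For the large radius limit, which is the K\"ahler-Yang-Mills system of \cite{AGG}, see the uniqueness theorem of Pingali and Yao \cite{PY}. On surfaces with $\sin\hth\neq0$, \eqref{intro} is of the type studied by Datar and Pingali \cite{DP}. For their equations Futaki and Shi \cite{FuS} prove that existence implies coercivity, and announce the converse. These works do not treat the problem with an arbitrary source.

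Our main results are stated in Section \ref{back}.

\section{Background and main results}\label{back}
\subsection{The equations on abelian varieties}
Let $X$ be the quotient of $\C^n$ by a lattice whose intersection with $\ii\R^n$ has rank $n$, with the K\"ahler class of $\omega_0=\ii\sum dz_j\wedge d\bar z_j$. Every polarised abelian variety has such a presentation. The group $U(1)^n$ acts by imaginary translations, with quotient $T=\R^n/\Gamma$ and coordinate $y=\re z$. All data are smooth and, unless stated otherwise, invariant.

A K\"ahler form in $[\omega_0]$ corresponds to a \emph{potential} $v=\frac12|y|^2+\psi$, with $\psi$ periodic and $V=D^2v>0$. Its Legendre transform $u=\frac12|x|^2+\phi$ is a function of the \emph{symplectic coordinates} $x=\nabla v(y)$, with $\phi$ periodic and $M=D^2u=V^{-1}$. We have
\[
s=-\tfrac14v^{ij}(\log\det V)_{ij}=-\tfrac14(u^{ij})_{ij},
\]
with derivatives in $y$ and in $x$ respectively, see \cite{FS}.

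A real $(1,1)$-class corresponds to a constant Hermitian matrix $B$, and its representatives are $F=B+D^2\varphi$ with $\varphi(y)$ periodic. Write $\det(I+\ii B)=\hat re^{\ii\hth}$, where $\hth$ is the sum of the arctangents of the eigenvalues of $B$. The problem of \cite{SS} is, up to changing the sign of $\hth$,
\begin{equation}\label{sys}
\begin{cases}
\im\big(e^{-\ii\hth}\det(V+\ii F)\big)=0\\
s-\alpha r=A(x).
\end{cases}
\end{equation}
Solutions are pairs $(V,F)$, so potentials are taken modulo constants.

We use two elementary facts throughout. First, each minor of $V+\ii F$ has the same $dy$-mean as the corresponding minor of $I+\ii B$, and similarly for $M$. As $\det(V+\ii F)$ never vanishes, the first equation gives $e^{-\ii\hth}\det(V+\ii F)=r\det V$. In particular $A$ must have mean $-\alpha\hat r$. Second, if a fixed quadratic form plus a periodic function is convex, then the gradient of the periodic function is bounded in terms of the form and $\Gamma$.

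\subsection{Abelian surfaces}
\begin{thm}\label{surf}
Let $n=2$. For every Hermitian $B$, every $\alpha>0$ and every periodic $A$ with mean $-\alpha\hat r$, the equations \eqref{sys} have a unique solution.
\end{thm}
This rests on the following estimate. In contrast with \cite[Proposition 9]{SS}, it requires no sign condition on $F$ and no condition on the phase.
\begin{prop}\label{apriori}
Let $n=2$. There are $\gamma\in(0,1)$ and $C$, depending only on $\Gamma$, $B$, $\alpha$ and $\sup|A|$, such that every solution of \eqref{sys} satisfies
\[
V\geq C^{-1}I,\qquad \|V\|_{C^\gamma}+\|F\|_{C^\gamma}\leq C.
\]
All higher derivatives are bounded in terms of these data and the derivatives of $A$.
\end{prop}
On surfaces the large and small radius limits of \eqref{sys} considered in \cite{SS} are
\[
\begin{cases}\tr(V^{-1}F)=\tr B\\ s+4\alpha\det(V^{-1}F)=A,\end{cases}
\qquad
\begin{cases}\tr(F^{-1}V)=\tr B^{-1}\\ s-\alpha\det(V^{-1}F)=A.\end{cases}
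\]
The next result extends \cite[Theorem 16]{SS} to arbitrary sources.
\begin{cor}\label{limits}
Let $n=2$, $\alpha>0$, and let $A$ have the required mean. The large radius (K\"ahler-Yang-Mills) system is uniquely solvable for every $B$. The small radius system is uniquely solvable whenever $\det B>0$.
\end{cor}
These three results are proved in Section \ref{surfsec}.

\subsection{Higher dimensions}
Let $n\geq3$ and $X=\C^n/(\Z^n\oplus\ii\Z^n)$. For positive integers $m,N$ consider the integral class
\[
B_N=N\diag(1,m,-m,1,\dots,1).
\]
Its phase $(n-2)\arctan N$ increases to the critical value $(n-2)\pi/2$ as $N\to\infty$.
\begin{thm}\label{non}
There are an integer $m$, a potential $v_0$ and $\eps_0>0$ with the following property. Let $A_0(x)$ be the scalar curvature of $v_0$, and let $0<\eps\leq\eps_0$. Then for all large $N$ the equations \eqref{sys}, with
\[
B=B_N,\qquad\alpha=\eps/\hat r,\qquad A=A_0-\eps,
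\]
have no solution.
\end{thm}
The source here has the correct mean, so Theorem \ref{surf} does not extend to any higher dimension. The proof also applies to the uncoupled equation.
\begin{thm}\label{dhym}
Let $\omega\in[\omega_0]$ be the K\"ahler form defined by $v_0$. For all large $N$ the dHYM equation with respect to $\omega$ has no smooth solution in the class $B_N$, invariant or not. With respect to $\omega_0$ it is solved by the constant form.
\end{thm}
For supercritical phase, $|\hth|>(n-2)\pi/2$, solvability of the dHYM equation is a numerical condition \cite{GC}. Collins and Yau \cite{CY} expect it to be governed in general by a stability condition. Theorem \ref{dhym} shows that, just below the critical phase, no condition on the classes alone can characterise solvability for all K\"ahler metrics. Our metric is not Ricci-flat, so this says nothing against that expectation for Calabi-Yau metrics. We do not decide whether \eqref{sys} is always solvable for $n\geq3$ and supercritical phase.

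Theorems \ref{non} and \ref{dhym} are proved in Sections \ref{small} and \ref{nonsec}. The idea of passing to a Legendre transform whose Hessian degenerates comes from the local singular solutions of the special Lagrangian equation in \cite{NV,WY,MS}. Here the degeneration has to be forced globally by the metric, and has to survive the coupling. The Appendix studies the linearised equations in all dimensions.

\section{A priori estimates and Theorem \ref{surf}}\label{surfsec}
Let $n=2$. Changing the sign of $F$, we may assume $0\leq\hth<\pi$. The matrix $\im F=\im B$ is constant, so $\det F=\det\re F-b^2$ for a constant $b$. We have
\[
\det(V+\ii F)=\det V-\det F+\ii\det V\tr(V^{-1}F),
\]
and there are two cases.

(a) If $\hth=0$, write $\re F=D^2w$. The dHYM equation is $v^{ij}w_{ij}=0$. Hence $\det D^2w\leq0$, and
\begin{equation}\label{ra}
r\,dx=dx+b^2dy-\det D^2w\,dy.
\end{equation}

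(b) If $\hth>0$, set $\chi=\sin\hth\,F+\cos\hth\,V$. The dHYM equation is $\det\chi=\det V$. The eigenvalues of $B$ exceed $-\cot\hth$, so the mean of $\chi$ is positive definite, and hence $\chi>0$. Thus $\re\chi=D^2w$ with $w$ convex, and
\begin{equation}\label{rb}
\det D^2w=\det V+b^2\sin^2\hth,\qquad r\sin^2\hth=v^{ij}w_{ij}-2\cos\hth.
\end{equation}

For each $v$ the dHYM equation has a unique solution, depending smoothly on $v$. This follows from linear theory in case (a), and from the Calabi-Yau theorem \cite{Y} and the implicit function theorem in case (b).

Now fix a solution of \eqref{sys}. Constants depend only on $\Gamma,B,\alpha,\sup|A|$. Let $g=v_{ij}dy_idy_j$ and $\nu=\sqrt{\det V}$, so that $dA_g=\nu\,dy=\nu^{-1}dx$. Since $\cof V$ is divergence free, $v^{ij}h_{ij}\,dx=\dv_g(\nu\nabla h)\,dA_g$ for every function $h$. Taking $h=y_k$ and $h=\log\nu$ gives the conformally invariant equations
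\begin{equation}\label{conf}
\dv_g(\nu\nabla y_k)=0,\qquad \Delta_g\nu\,dA_g=-2s\,dx.
\end{equation}
Let $g_0$ be the flat metric of unit area conformal to $g$. We set $|dV|_g^2=v^{ia}v^{jb}v^{kc}v_{ijk}v_{abc}$. This is the energy density of $V$, viewed as a map to positive matrices with the metric $\tr(V^{-1}dV)^2$. The first two lemmas use only the lower bound $s\geq-\sup|A|$.

\begin{lem}\label{energy}
We have $\nu\geq C^{-1}$ and
\[
\int_T\big(|d\log\nu|_g^2+|dV|_g^2\big)dA_g\leq C.
\]
Moreover $(T,g_0)$ lies in a fixed compact family of flat tori.
\end{lem}
\begin{proof}
At a minimum of $\log\det V+\psi$ we have $0\leq-4s+2-\tr V^{-1}$, so $\det V\geq C^{-1}$ there. As $\psi$ has bounded oscillation, $\nu\geq C^{-1}$ everywhere. By \eqref{conf},
\[
\int|d\log\nu|_g^2\,dA_g=-2\int\nu^{-1}s\,dx\leq C.
\]
The Gauss curvature of a Hessian metric is $\frac18(|dV|_g^2-|d\log\det V|_g^2)$, see \cite{Sh}. So the Gauss-Bonnet theorem bounds $\int|dV|_g^2\,dA_g$.

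For a constant vector $k$ we have
\[
\int|k\cdot dy|_g^2\,dA_g=\int u_{ij}k_ik_j\,\nu^{-1}dx\leq C|k|^2.
\]
Harmonic forms minimise this conformally invariant norm. So $H^1(T,\Z)$ has a basis of $g_0$-parallel forms of bounded length. They span a lattice of covolume one, which proves compactness.
\end{proof}

From now on norms, discs $D_R$ and the Laplacian refer to $g_0$, and $z$ is a flat complex coordinate. For a unit vector $e$ set $q_e=\nu^{1/2}\partial_z(e\cdot y)$. This function has no zeros. We use it as in the similarity principle of Bers and Vekua \cite{Ve}.

\begin{lem}\label{Lp}
For $1<p<\infty$ we have
\[
\|d\log|q_e|\|_{L^p}\leq C_p\|d\log\nu\|_{L^p},\qquad \|dx\|_{L^p}+\|dy\|_{L^p}\leq C_p.
\]
\end{lem}
\begin{proof}
The first equation of \eqref{conf} reads $\partial_{\bar z}q_e=-\frac12(\partial_z\log\nu)\,\bar q_e$. Since $\Delta\log|q_e|=4\re\partial_z(\partial_{\bar z}q_e/q_e)$, the first claim is the Calder\'on-Zygmund inequality. Next,
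\begin{equation}\label{norm}
4\int|q_e|^2dA_{g_0}=\int u_{ij}e_ie_j\,dx=\int dx.
\end{equation}
By Jensen's inequality the mean of $\log|q_e|$ is bounded above. Trudinger's inequality bounds $\int e^{ph}$ in terms of $p$, $\|dh\|_{L^2}$ and an upper bound for the mean of $h$. With Lemma \ref{energy} this gives $\|q_e\|_{L^p}\leq C_p$.

Put $Q=4|q_{(1,0)}|^2+4|q_{(0,1)}|^2$. Then $|dy|^2=Q/\nu$, and $|dx|^2=\nu Q$ because $\tr V=\nu^2\tr V^{-1}$. By \eqref{conf},
\[
\Delta\log\nu\leq\nu^{-1}\Delta\nu\leq C\nu^{-1}|dx|^2=CQ.
\]
Green's formula shows that the mean of $\log\nu$ is at most $\min\log\nu+C$. Also $\min\nu\leq1$, as $\int\nu^2dy=\int dy$. Trudinger's inequality now gives $\|\nu\|_{L^p}\leq C_p$, and the second claim follows.
\end{proof}

\begin{lem}\label{morrey}
There is $\beta>0$ such that $\int_{D_R}r\,dx\leq CR^\beta$ for all discs $D_R$.
\end{lem}
\begin{proof}
We may take $R$ smaller than a quarter of the injectivity radius. By Lemma \ref{Lp}, the measures $dx$ and $dy$ give $D_R$ mass at most $CR$. Let $\xi=\nabla w$.

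In case (b), $\xi$ is a linear function of $y$ plus a bounded function, by convexity. By Lemma \ref{Lp} it has bounded oscillation on $D_{2R}$. The positive measure $v^{ij}w_{ij}\,dx$ equals $d(\xi_1dx_2-\xi_2dx_1)$. Applying Stokes' theorem on $D_t$ and averaging over $R<t<2R$, we get
\[
\int_{D_R}v^{ij}w_{ij}\,dx\leq CR^{-1}\int_{D_{2R}}|dx|\,dA_{g_0}\leq CR^{1/2}.
\]
By \eqref{rb} this proves the claim.

In case (a), define $J\geq0$ by $J\,dA_{g_0}=-\det D^2w\,dy$. The Cayley-Hamilton theorem gives $D^2w\,V^{-1}D^2w=-\nu^{-2}\det(D^2w)\,V$. Thus, for every $g_0$-unit vector $\tau$, the vector $d\xi(\tau)$ has squared length $J$ with respect to the unimodular matrix $\nu V^{-1}$.

By Lemma \ref{energy}, $\int_{\partial D_t}|dV|\leq C$ for a set of $t\in(R,2R)$ of measure at least $R/2$. On such a circle $\nu V^{-1}$ is uniformly comparable to a constant unimodular matrix. The isoperimetric inequality for this constant metric gives
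\[
\int_{D_R}J\leq\int_{D_t}J\leq C\Big(\int_{\partial D_t}\sqrt J\Big)^2\leq CR\int_{\partial D_t}J.
\]
Integrating in $t$ yields $\int_{D_R}J\leq C\int_{D_{2R}\setminus D_R}J$. Filling the hole as in \cite{Wi}, we obtain $\int_{D_R}J\leq\frac{C}{C+1}\int_{D_{2R}}J$. The total integral of $J$ is at most $\int r\,dx=\hat r\int dx$. Iteration and \eqref{ra} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{conf} and Lemma \ref{morrey}, the measure $\mu=|\Delta\nu|\,dA_{g_0}$ satisfies $\mu(D_R)\leq CR^\beta$. Choose $p>2$, $a<2$ and $a'<\beta$ with $a/p+a'/p'=1$, where $p'$ is the conjugate exponent. Green's formula and H\"older's inequality give
\[
|d\nu|(z)\leq C\int\frac{d\mu(z')}{|z-z'|}\leq C\Big(\int\frac{d\mu(z')}{|z-z'|^a}\Big)^{1/p}.
\]
Hence $\|d\nu\|_{L^p}\leq C$. As $C^{-1}\leq\min\nu\leq1$, the function $\log\nu$ is bounded in $W^{1,p}$, and so in $C^\gamma$ for $\gamma=1-2/p$. By Lemma \ref{Lp} and \eqref{norm} the same holds for $\log|q_e|$, uniformly in $e$.

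Therefore the matrix $G=(\langle dy_i,dy_j\rangle_{g_0})$ is uniformly positive and bounded in $C^\gamma$. In particular $g_0$ and $|dy|^2$ are uniformly equivalent, and define equivalent H\"older norms. Since $V^{-1}$ is the multiple of $G$ with determinant $\nu^{-2}$, we obtain the bounds on $V$.

In case (a), the Schauder estimates bound $D^2w$ in $C^\gamma$. In case (b), we use Caffarelli's theorem \cite{Ca}: a convex function with positive $C^\gamma$ Monge-Amp\`ere density satisfies interior $C^{2,\gamma}$ estimates on its bounded sublevel sets. It applies uniformly to \eqref{rb}, because $w$ is at bounded distance from a fixed positive quadratic form.

So $F$ and $r$ are bounded in $C^\gamma$. The equation $v^{ij}(\log\det V)_{ij}=-4(A(\nabla v)+\alpha r)$ then bounds $\log\det V$ in $C^{2,\gamma}$, and so $\psi$ in $C^{4,\gamma}$. Iterating gives all higher estimates.
\end{proof}

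\begin{proof}[Proof of Theorem \ref{surf}]
Consider the sources $tA-(1-t)\alpha\hat r$ for $0\leq t\leq1$. At $t=0$ the constant forms give a solution. The set of $t$ for which a solution exists is open by Lemma \ref{lin} and closed by Proposition \ref{apriori}.

Given two solutions, let $u_t=(1-t)u_0+tu_1$ join their symplectic potentials, and solve the dHYM equation for each $t$. By Lemma \ref{lin}, the function $t\mapsto\int(u_1-u_0)(s_t-\alpha r_t)\,dx$ is strictly increasing unless $u_1-u_0$ is constant. Its values at $0$ and $1$ agree, so the two solutions coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limits}]
In the large radius system put $F'=F-\frac12(\tr B)V$. The first equation is then the dHYM equation for $F'$ with phase $0$, and $\det(V^{-1}F)=\frac14(\tr B)^2+1-r(F')$.

In the small radius system put $c=\tr B^{-1}$ and $F'=cF-V$. The matrix $cB-I$ is positive with determinant one. The first equation becomes $\det F'=\det V$, which is the dHYM equation with phase $\pi/2$, and $c^2\det(V^{-1}F)=2+r(F')$.

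In both cases Theorem \ref{surf} applies to $F'$.
\end{proof}

\section{The small radius limit for an indefinite class}\label{small}
Let $T=\R^3/\Z^3$, $B=\diag(1,m,-m)$ and $Y=\R^3/B\Z^3$. Note that $\tr B^{-1}=1$. Given a potential $v$, consider the equation
\begin{equation}\label{J}
\dv_\zeta\big(\nabla v(\nabla p)\big)=1,\qquad p(\zeta)-\tfrac12\zeta\cdot B^{-1}\zeta\in C^\infty(Y).
\end{equation}
Formally this is the Legendre transform of the small radius equation $\tr(F^{-1}V)=1$. It is the Euler-Lagrange equation of a uniformly convex functional. By the direct method and the De Giorgi-Nash and Schauder estimates it has a smooth solution, unique up to a constant.

Write $\sigma_k$ for the elementary symmetric functions of the eigenvalues of a matrix.

\begin{prop}\label{model}
There are $m$ and a potential $v_0$ for which the solution $p_0$ of \eqref{J} satisfies $\sigma_2\big(D^2v_0(\nabla p_0)\,D^2p_0\big)>\frac14$ at some point.
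\end{prop}
We first make $D^2p$ positive definite somewhere, although its mean is indefinite. Then we make the three eigenvalues almost equal.

\begin{lem}\label{cross}
For some $m$ and $v$, the solution of \eqref{J} has $D^2p>0$ at some point.
\end{lem}
\begin{proof}
\emph{Step 1: two planar solutions.} Let $Q=\diag(1,-1)$ and $q_*=\frac12\eta\cdot Q\eta$ on $\R^2$. Let $e$ be $(0,1)$ or $(1,2)$, and put $k=Qe$ and $a=-e\cdot k>0$. For small $\eps>0$ choose a $1$-periodic function $g$ of mean zero, with $-\eps\leq g''<1/a$ and $g''(0)>1/a-\eps$. Define $h$ by
\[
h'(\tau-ag'(\tau))=|e|^2g'(\tau)/a.
\]
It is periodic because $\int_0^1g'(1-ag'')=0$, and $h''\geq-C\eps$. So $U=\frac12|y|^2+h(e\cdot y)$ is a planar potential.

The function $q=q_*+g(k\cdot\eta)$ satisfies $\nabla U(\nabla q)=Q\eta+g'\,(k+|e|^2e/a)$. Therefore $\dv\nabla U(\nabla q)=0$. As $\eps\to0$, the matrix $D^2q(0)$ tends to $Q+kk^T/a$, which is positive semidefinite with kernel $\R e$. For small $\eps$, the two choices of $e$ thus give pairs $(U_\pm,q_\pm)$ with
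\begin{equation}\label{sum}
D^2q_+(0)+D^2q_-(0)>0.
\end{equation}

\emph{Step 2: interpolation.} For $(t,\eta)\in\R^3/\Z^3$ consider the equation
\begin{equation}\label{red}
(\kappa(t)q_t)_t+\dv_\eta\nabla U(t,\nabla_\eta q)=0,\qquad q-q_*\text{ periodic},
\end{equation}
where $\kappa>0$ and each $U(t,\cdot)$ is a planar potential. This is again a uniformly convex problem. Let $I=(0,\ell)\cup(\frac12,\frac12+\ell)$ with $\ell$ small. Take $\kappa=\ell^{7/4}$ on $I$ and $\kappa=1$ elsewhere. Take $U=U_+$ for $0<t<\frac12$ and $U=U_-$ for $\frac12<t<1$.

Let $\tilde q=\beta q_++(1-\beta)q_-$, where $\beta(t)$ is continuous and periodic, equals $1$ on $[\ell,\frac12]$, vanishes on $[\frac12+\ell,1]$, and is affine on each interval of $I$. For the weak solution $q$ put $d=q-\tilde q$ and $\mathcal E=\int(\kappa d_t^2+|\nabla_\eta d|^2)$. Let $n(t)$ be the $L^2$ norm of $d(t,\cdot)$ minus its mean.

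The function $\tilde q$ solves \eqref{red} off $\bar I$. On $I$ we have $\kappa\tilde q_t=\pm\ell^{3/4}(q_+-q_-)$, and $\dv_\eta\nabla U(\nabla_\eta\tilde q)$ is bounded. Both have mean zero in $\eta$. Testing with $d$ gives
\[
\mathcal E\leq C\ell^{3/4}\max_{\partial I}n+C\ell\max_In.
\]
The Poincar\'e and trace inequalities on the complement of $I$ give $\max_{\partial I}n\leq C\mathcal E^{1/2}$. Integrating $d_t$ across $I$ then gives $\max_In\leq C\ell^{-3/8}\mathcal E^{1/2}$. Hence
\[
\mathcal E\leq C\ell^{5/4}=o(\ell).
\]

Take $\ell$ small and such that $\int_0^1dt/\kappa=j^2$ for an integer $j$. Approximate $\kappa$ and $U$ by data which are smooth in $t$, with the same ellipticity bounds and the same value of this integral. The solutions converge in $W^{1,2}$, so we may assume that the data are smooth and still $\mathcal E=o(\ell)$.

There is then a slice $t=t_0$ on which $\beta$ is close to $\frac12$ and $\|\nabla_\eta d\|_{L^2}$ is as small as we wish. By \eqref{sum}, $D^2_\eta\tilde q\geq2cI$ on a disc around $0$ in this slice, where $c>0$ and the disc are independent of $\ell$. Up to a constant, $d$ is uniformly small on two circles around $0$ in the disc, one much smaller than the other. So $q-\frac c2|\eta|^2-\nabla_\eta\tilde q(t_0,0)\cdot\eta$ has an interior local minimum on the slice. At that point $D^2_\eta q>0$.

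Finally replace $q$, $U$, $\kappa$ by $j^{-2}q(t,j\eta)$, $j^{-2}U(t,jy)$, $j^2\kappa$. This preserves \eqref{red} and achieves $\int_0^1dt/\kappa=1$.

\emph{Step 3: embedding.} Choose $p_1(t)$ with $p_1''=1/\kappa$ and $p_1-t^2/2$ periodic, and let $v_1$ be its Legendre transform. Put $\hat U(y_1,\cdot)=U(v_1'(y_1),\cdot)$ and $\delta=1/m$. For large $m$,
\[
v(y_1,y')=v_1(y_1)+\delta^2\hat U(y_1,y'/\delta)
\]
is a potential on $T$. Write $\zeta=(t,\eta)$ and look for $p=p_1(t)+\delta q_\delta(t,\eta)$, with $q_\delta-q_*$ periodic. Setting $y_1=p_1'+\delta\partial_tq_\delta$, equation \eqref{J} becomes
\[
\partial_t\Big(\frac{v_1'(y_1)-t}{\delta}+\delta\,\partial_{y_1}\hat U(y_1,\nabla_\eta q_\delta)\Big)+\dv_\eta\nabla\hat U(y_1,\nabla_\eta q_\delta)=0.
\]
This extends smoothly to $\delta=0$, where it is \eqref{red}. The linearisation of \eqref{red} is a uniformly elliptic operator in divergence form, invertible on functions of mean zero. The implicit function theorem gives solutions with $q_\delta\to q$ in $C^2$. At the point found in Step 2, $D^2p=\diag(p_1'',0,0)+\delta D^2q_\delta$ is positive definite for small $\delta$.
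\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Fix $m$ as in Lemma \ref{cross}. Let $\mathcal F$ be the set of spectra of $D^2v(\nabla p)D^2p$, taken over all potentials $v$ and all points where $D^2p>0$. It is a nonempty set of positive triples with sum $1$. Let $\mu^*$ maximise the product $\mu_1\mu_2\mu_3$ on the closure of $\mathcal F$; its entries are positive. It suffices to show that $\mu^*=(\frac13,\frac13,\frac13)$, since then $\sigma_2(\mu^*)=\frac13$. Suppose this is false.

Take $\mu\in\mathcal F$ near $\mu^*$, attained by $(v,p)$ at $\zeta_*$. Moving $\zeta_*$ slightly and using Sard's theorem, we may assume that $y_*=\nabla p(\zeta_*)$ is a regular value of $\nabla p\colon Y\to T$. After dual linear changes of $y$ and $\zeta$ we have $D^2v(y_*)=I$ and $D^2p(\zeta_*)=P=\diag\mu$.

Let $f\in C_c^\infty(\R^3)$, and let $\tau>0$ satisfy $\tau|D^2f|\leq\frac12$. Add to $v$ the periodisation of $\tau\eps^2f((y-y_*)/\eps)$. For small $\eps$ this gives uniformly convex potentials $v_\eps$, with solutions $p_\eps$. Since $y_*$ is a regular value, testing with $p_\eps-p$ gives
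\[
\|\nabla(p_\eps-p)\|_{L^2}\leq C\|(\nabla v_\eps-\nabla v)(\nabla p)\|_{L^2}\leq C\eps^{5/2}.
\]
Consider $\eps^{-2}(p_\eps(\zeta_*+\eps\zeta)-\eps y_*\cdot\zeta)$, modulo constants. By this bound and the De Giorgi-Nash and Schauder estimates, a subsequence converges in $C^\infty_{loc}$ as $\eps\to0$. The limit is $\frac12\zeta\cdot P\zeta+\pi$, where
\[
\Delta\pi+\tau\dv\big(\nabla f(P\zeta+\nabla\pi)\big)=0,\qquad\nabla\pi\in L^2(\R^3).
\]
Testing with $\pi$ shows $\|\nabla\pi\|_{L^2}\leq C\tau$, with $C$ depending only on $f$ and $\mu^*$.

Now let $\tau\to0$ and $P\to P_*=\diag\mu^*$. By interior estimates $\nabla\pi/\tau\to\nabla\dot\pi$ in $C^1_{loc}$, where $\dot\pi$ is the finite energy solution of $\Delta\dot\pi=-\dv(\nabla f(P_*\zeta))$. Thus at each fixed $\zeta$,
\[
\det\big[(I+\tau D^2f(P\zeta+\nabla\pi))(P+D^2\pi)\big]=\det P\,\big(1+\tau\Phi(\zeta)+o(\tau)\big),
\]
where $\Phi=(\Delta f)(P_*\zeta)+\tr(P_*^{-1}D^2\dot\pi)$. The Fourier transform of $\Phi$ is that of $f(P_*\zeta)$ multiplied by
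\[
\frac{(k\cdot P_*^{-1}k)^2}{|k|^2}-|P_*^{-1}k|^2.
\]
This multiplier is not identically zero, because $P_*$ is not scalar. So we can fix $f$ and $\zeta$ with $\Phi(\zeta)>0$. Choose $\tau$ small, then $\mu$ close to $\mu^*$, and then $\eps$ small. The pair $(v_\eps,p_\eps)$ gives an element of $\mathcal F$ with larger product than $\mu^*$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{non} and \ref{dhym}}\label{nonsec}
Take $m$, $v_0$, $p_0$ from Proposition \ref{model}. For $n>3$, extend $v_0$ by adding $\frac12\sum_{j>3}y_j^2$.

It is enough to treat $n=3$. Indeed, in Theorem \ref{non} the source does not depend on $x_j$ for $j>3$. Translating a solution in such a direction gives a family of solutions with the same source, and by Lemma \ref{lin} this family is constant. So $\phi$ and $\varphi$ depend only on the first three variables. The remaining variables multiply $\det(V+\ii F)$ by a constant, and do not change $\alpha r=\eps r/\hat r$. In Theorem \ref{dhym}, solutions are unique in their class \cite{JY}, hence invariant under all translations which preserve $\omega$.

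So let $n=3$. Fix $\eps$ and suppose that solutions exist for infinitely many $N$. Constants $C$ are independent of $N$ and $\eps$, while $C_\eps$ may depend on $\eps$.

\subsection{A pointwise inequality}
Write $F=NW$ and $W=D^2w$, where $w-\frac12y\cdot By$ is periodic and $B=\diag(1,m,-m)$. Let $\zeta=\nabla w$, and let $\sigma_k=\sigma_k(WM)=\sigma_k(\partial\zeta/\partial x)$. In particular $d\zeta=\sigma_3\,dx$. We have $\tan\hth=N$ and
\[
\det(V+\ii F)/\det V=1-N^2\sigma_2+\ii(N\sigma_1-N^3\sigma_3).
\]
So the dHYM equation says that $r=N^2\sqrt{1+N^2}\,\rho$, where
\begin{equation}\label{rho}
\rho=N^{-2}-\sigma_2=N^{-2}\sigma_1-\sigma_3>0.
\end{equation}
Also $\int\rho\,dx=m^2+N^{-2}$ and $\int\sigma_1\,dx=1$.

By \eqref{rho}, every eigenvalue $t$ of $WM$ satisfies $(N^{-2}+t^2)(\sigma_1-t)=\rho(1-t)$. Some eigenvalue is nonnegative, since a phase in $(-\frac{3\pi}2,0)$ is not congruent to $\hth$. As $4(1-t)+t^2\geq0$, we obtain
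\begin{equation}\label{key}
\sigma_1\geq-\rho/4,\qquad\text{and hence}\qquad\int|\sigma_1|\,dx\leq C.
\end{equation}
We will show that \eqref{key} passes to the limit as $N\to\infty$ and contradicts Proposition \ref{model}.

\subsection{Integral estimates}
The next lemma is the only place where the scalar curvature equation is used. In the setting of Theorem \ref{dhym} we have $v=v_0$, so it holds trivially with $\delta=0$, and the rest of the proof applies unchanged.

\begin{lem}\label{close}
We have $\sup|\nabla v-\nabla v_0|\leq\delta$, where $\delta=\delta(\eps)\to0$ as $\eps\to0$, uniformly in $N$. Moreover $\int(\tr M)^2\rho\,dx\leq C_\eps$.
\end{lem}
\begin{proof}
The equation is $s-A_0=\eps(r/\hat r-1)$. Multiply it by $u-u_0$, which has bounded oscillation, and integrate. If $k_j$ are the eigenvalues of $M_0^{-1}M$, we get $\int\sum(k_j-1)^2/k_j\,dx\leq C\eps$. Since $\int\sum k_j\,dx\leq C$, it follows that $\int|M-M_0|\,dx\leq C\sqrt\eps$. By convexity, $u\to u_0$ and $v\to v_0$ uniformly modulo constants as $\eps\to0$. So $\nabla v\to\nabla v_0$ uniformly.

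For the second claim we integrate by parts in the manner of Chen and Cheng \cite{CC}. Fix $k$ and put
\[
a=u_{kk},\qquad t=\tr(M^{-1}\partial_kM),\qquad E=\tr\big((M^{-1}\partial_kM)^2\big).
\]
Then $u^{ij}a_{ij}=\partial_kt+E$, and therefore
\[
2\int a^2s\,dx=-\int\big(u^{ij}a_ia_j+aE-a_kt\big)\,dx.
\]
We have $a_k^2\leq a\,u^{ij}a_ia_j$ and $t^2\leq3E$, so $|a_kt|\leq u^{ij}a_ia_j+\frac34aE$. Also $E\geq a_k^2/a^2$. Hence $\int a^2s\,dx\leq-\frac18\mathcal I$, where $\mathcal I=\int a_k^2/a\,dx$.

On each circle in the direction $x_k$ the mean of $a$ is $1$, so its maximum is at most $1+(\int a_k^2/a\,dx_k)^{1/2}$. Thus $\int a^2dx\leq1+\mathcal I^{1/2}$. We conclude that
\[
\eps\int a^2\,\frac r{\hat r}\,dx=\int a^2(s-A)\,dx\leq-\tfrac18\mathcal I+C(1+\mathcal I^{1/2})\leq C.\qedhere
\]
\end{proof}

Define a matrix $K$ by $\cof(V+tW)=\cof V+tK+t^2\cof W$.
\begin{lem}\label{minors}
For every measurable $E\subset T$,
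\[
\int_E|\cof W|\,dy\leq C_\eps\Big(\int_E\rho\,dx\Big)^{1/4},\qquad\int_T|K|\,dy\leq C_\eps.
\]
\end{lem}
\begin{proof}
Let $\Lambda=M^{1/2}FM^{1/2}$ and $H=\re\big(e^{-\ii\hth}\cof(V+\ii F)\big)$. Then
\[
H=r\det V\,M^{1/2}(I+\Lambda^2)^{-1}M^{1/2}=\frac{\cof V+N^2K-N^2\cof W}{\sqrt{1+N^2}}.
\]
So $H>0$, and $\int H\,dy=\hat r(I+N^2B^2)^{-1}=O(N)$.

In an eigenbasis of $\Lambda$ we see that $\pm\cof\Lambda\leq r(I+\Lambda^2)^{-1/2}$. Since $N^2\cof W=\det V\,M^{1/2}(\cof\Lambda)M^{1/2}$, the Cauchy-Schwarz inequality gives
\[
N^2|\cof W|\leq C\,(r\det V\tr M)^{1/2}(\tr H)^{1/2}.
\]
Hence $\int_E|\cof W|\,dy\leq C(\int_E\rho\tr M\,dx)^{1/2}$, and the first claim follows from Lemma \ref{close}. The second follows from the formula for $H$, because $\cof V$ is positive with mean $I$.
\end{proof}

\subsection{Passing to the limit}
Put $\bar y(\zeta)=\nabla p_0$ and $\bar x(\zeta)=\nabla v_0(\bar y)$, so that $\dv\bar x=1$. The functions
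\[
S=y-\bar y(\zeta),\qquad Z=x-\bar x(\zeta),\qquad h=y\cdot\zeta-w-p_0(\zeta)
\]
are well defined on $T$. They satisfy $dh=\sum S_i\,d\zeta_i$ and
\begin{equation}\label{ZS}
|Z-S|\leq C,\qquad|Z-\nabla v_0(\bar y+S)+\bar x|\leq\delta.
\end{equation}
Let $\Omega_i$ be the contraction of the volume form $d\zeta$ with $\partial/\partial\zeta_i$. Then $dy_k\wedge\Omega_i=(\cof W)_{ik}\,dy$. By \eqref{rho},
\begin{equation}\label{Xi}
\Xi:=\sum dZ_i\wedge\Omega_i=(\sigma_2-\sigma_3)\,dx=N^{-2}(1-\sigma_1)\,dx,
\end{equation}
which has total mass $O(N^{-2})$.

The map $\zeta\colon T\to Y$ has degree $-1$. For a function $f$ on $T$, define at regular values
\[
f^\sharp(\zeta)=-\sum_{\nabla w(y)=\zeta}\operatorname{sign}(\det W(y))\,f(y).
\]
By the area formula and Stokes' theorem, the distribution $\partial_if^\sharp$ is the pushforward of the measure $-df\wedge\Omega_i$.

A regular value has $1+2n_+$ preimages, where $n_+$ is the number of those with $\sigma_3>0$. By \eqref{rho} and \eqref{key}, $\int_Yn_+=\int\max(\sigma_3,0)\,dx=O(N^{-2})$. So the set where $\zeta$ is not one-to-one has measure $O(N^{-2})$ with respect to both $|\sigma_3|dx$ and $\rho\,dx$. Off its image, $f^\sharp$ is simply $f$.

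We have $S^\sharp=\nabla h^\sharp$, and by Lemma \ref{minors} this field is bounded in $BV(Y)$. Along a subsequence it converges in $L^1$ to some $S_\infty=\nabla h_\infty$. By \eqref{Xi}, $\dv Z^\sharp\to0$. By \eqref{ZS}, $Z^\sharp$ is the sum of $\nabla v_0(\bar y+S^\sharp)-\bar x$, a field bounded by $\delta$, and a field of $L^1$ norm $O(N^{-2})$. Hence
\[
\dv\big(\nabla v_0(\bar y+\nabla h_\infty)-\nabla v_0(\bar y)+b\big)=0
\]
for some field $b$ with $|b|\leq\delta$.

As $\nabla v_0(y)-y$ is bounded, $\Delta h_\infty$ is the divergence of a bounded field. So $\|S_\infty\|_{L^{12}}\leq C$ by the Calder\'on-Zygmund inequality. We may now test with $h_\infty$, which gives $\|S_\infty\|_{L^2}\leq C\delta$. Finally, for bounded continuous $G$,
\begin{equation}\label{conv}
\int_TG(\zeta,S)\,\rho\,dx\longrightarrow\int_YG(\zeta,S_\infty)\,d\zeta,
\end{equation}
and the same holds with $-\sigma_3$ or $|\sigma_3|$ in place of $\rho$.

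\subsection{Conclusion}
Let $\bar\sigma=\sigma_2(D\bar x)$. By Proposition \ref{model} we can fix a bump function $\chi(\zeta)\geq0$, supported in a small ball of $\R^3$, with
\begin{equation}\label{bump}
\int\chi\,(\tfrac14-\bar\sigma)\,d\zeta<0.
\end{equation}
The integrals below are over $\{y\in\R^3:\zeta\in\operatorname{supp}\chi\}$. This set embeds in $T$, and on it $|y-S|\leq C$. For large $R$ choose a cutoff $0\leq\eta(y)\leq1$, equal to $1$ for $|y|\leq R$ and to $0$ for $|y|\geq R^2$, with $|\nabla\eta|\leq C/(|y|\log R)$.

For vector-valued forms write $[a,b,c]=\sum\epsilon_{ijk}\,a_i\wedge b_j\wedge c_k$. Then
\begin{equation}\label{split}
\sigma_1\,dx=\tfrac12[dx,dx,d\zeta]=\bar\sigma\sigma_3\,dx+[dZ,d\bar x,d\zeta]+\tfrac12[dZ,dZ,d\zeta].
\end{equation}
Let $\mathcal R$ be the integral of $\chi\eta$ times the last two terms. We integrate by parts once in each of them, moving the derivative off the first $Z$. In the second we then use the identity
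\[
d\chi\wedge[Z,dZ,d\zeta]=2(Z\cdot\nabla\chi)\,\Xi-\sum_{i,j}\chi_j\,d(Z_iZ_j)\wedge\Omega_i
\]
and integrate by parts again. The terms containing $d\eta$ involve only the forms $dy_k\wedge\Omega_i$ and $\sum_{j,l}\epsilon_{ijl}\,dy_k\wedge dx_j\wedge d\zeta_l=K_{ik}\,dy$. Therefore, with $C$ independent of $R$,
\begin{align*}
|\mathcal R|\leq{}&C\int\eta\,(|Z|+|Z|^2)|\sigma_3|\,dx+C\int\eta\,|Z|\,|\Xi|\\
&+C\int|\nabla\eta|\,|Z|\,|K|\,dy+C\int|\nabla\eta|\,(1+|Z|^2)|\cof W|\,dy.
\end{align*}

Let $N\to\infty$ and consider these four terms in turn. Since $|Z|\leq C|S|+\delta$, the first has upper limit at most $C\delta$, by \eqref{conv} and the $L^2$ bound on $S_\infty$. The second tends to zero by \eqref{Xi}. The third is at most $C_\eps/\log R$ by Lemma \ref{minors}. For the fourth, \eqref{conv} and the $L^{12}$ bound give
\[
\limsup_{N\to\infty}\int_{\{|S|\geq R/2\}}\rho\,dx\leq CR^{-12}.
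\]
By Lemma \ref{minors} its upper limit is thus at most $C_\eps R^2R^{-3}$.

By \eqref{key} we have $\int\chi\eta\,(\sigma_1+\rho/4)\,dx\geq0$. Insert \eqref{split}, let $N\to\infty$ using \eqref{conv}, and then let $R\to\infty$. We obtain
\[
0\leq\int\chi\,(\tfrac14-\bar\sigma)\,d\zeta+C\delta(\eps).
\]
For small $\eps$ this contradicts \eqref{bump}. This proves Theorem \ref{non} and, with $\delta=0$, Theorem \ref{dhym}.\qed

\appendix
\section{Linearised equations}
The positivity below is an infinitesimal form of the convexity in \cite{Sc}. For the K\"ahler-Yang-Mills limit, compare the Appendix of \cite{SS}. We need it for all dimensions and phases.

\begin{lem}\label{lin}
Let $\alpha>0$, and let $(v,F)$ solve the dHYM equation. Consider a variation which preserves this equation to first order. Let $\dot u,\dot s,\dot r$ be taken at fixed $x$, and $\dot\varphi$ at fixed $y$. Then
\[
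\int\dot u\,(\dot s-\alpha\dot r)\,dx\geq\frac14\int u^{ia}u^{jb}\dot u_{ij}\dot u_{ab}\,dx.
\]
If the left hand side vanishes, then $\dot u$ and $\dot\varphi$ are constant. Consequently the set of sources for which \eqref{sys} is solvable is open among those of mean $-\alpha\hat r$.
\end{lem}
\begin{proof}
We have $\dot s=\frac14(u^{ia}\dot u_{ab}u^{bj})_{ij}$, which accounts for the right hand side. To compute $\dot r$, set
\[
\Lambda=V^{-1/2}FV^{-1/2},\qquad a=V^{1/2}\nabla_x\dot\varphi,\qquad b=V^{1/2}\nabla_x\dot u,\qquad q=a+\Lambda b.
\]
The ratio $\det(V+\ii F)/\det V$ is the Jacobian, with respect to $x$, of the map $x+\ii(By+\nabla_y\varphi)$. Since $\dot y=\nabla_x\dot u$, the variation of this map at fixed $x$ is $\ii V^{1/2}q$. Cofactor matrices of Jacobians are divergence free, so
\[
\dot r=\ii\dv_x\big(rV^{1/2}(I+\ii\Lambda)^{-1}q\big).
\]
By hypothesis the right hand side is real. Multiply by $\dot u-\ii\dot\varphi$, integrate and take real parts. Since $(a+\ii b)^T=q^*+\ii b^T(I+\ii\Lambda)$ and $b^Tq$ is real, we find
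\begin{align*}
-\int\dot u\,\dot r\,dx&=\re\int r\,(a+\ii b)^T(I+\ii\Lambda)^{-1}q\,dx\\
&=\int r\,q^*(I+\Lambda^2)^{-1}q\,dx\geq0.
\end{align*}
This proves the inequality. If its left hand side vanishes, then $D^2\dot u=0$ and $q=0$, so $b=0$ and $a=0$.

For openness, regard \eqref{sys} as an equation for $(\phi,\varphi\circ\nabla u)\in C^{4,\gamma}\times C^{2,\gamma}$, modulo constants, using $\partial/\partial y_i=u^{ij}\partial/\partial x_j$. Divide the first equation by $\det V$, and replace $r$ in the second by $\re(e^{-\ii\hth}\det(V+\ii F))/\det V$. This defines a smooth map to pairs of $C^\gamma$ functions of mean zero.

The dependence on $\dot\phi$ through $F$ has order three, so it is compact. Modulo compact operators the linearisation is therefore triangular, with elliptic diagonal entries of orders four and two. So it is Fredholm of index zero, and we have just shown that it is injective. The implicit function theorem and elliptic regularity complete the proof.
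\end{proof}

\begin{thebibliography}{99}
\bibitem{AGG} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'ia-Prada, \emph{Coupled equations for K\"ahler metrics and Yang-Mills connections}, Geom. Topol. 17 (2013).
\bibitem{Ca} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990).
\bibitem{GC} G. Chen, \emph{The J-equation and the supercritical deformed Hermitian-Yang-Mills equation}, Invent. Math. 225 (2021).
\bibitem{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021).
\bibitem{CY} T. Collins and S.-T. Yau, \emph{Moment maps, nonlinear PDE, and stability in mirror symmetry}, arXiv:1811.04824.
\bibitem{DP} V. Datar and V. Pingali, \emph{On coupled constant scalar curvature K\"ahler metrics}, arXiv:1901.10454.
\bibitem{FS} R. Feng and G. Sz\'ekelyhidi, \emph{Periodic solutions of Abreu's equation}, arXiv:1101.5133.
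\bibitem{FuS} A. Futaki and J. Shi, \emph{K-energy for the coupled constant scalar curvature K\"ahler equation, II: Coercivity and uniform K-stability}, arXiv:2612.17127.
\bibitem{JY} A. Jacob and S.-T. Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. 369 (2017).
\bibitem{MS} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, arXiv:2303.14282.
\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).
\bibitem{PY} V. Pingali and C. Yao, \emph{Uniqueness for the K\"ahler-Yang-Mills equations}, arXiv:2608.24532.
\bibitem{Sc} C. Scarpa, \emph{A K-energy functional for complexified K\"ahler classes}, arXiv:2307.09904.
\bibitem{ScS} C. Scarpa and J. Stoppa, \emph{Special representatives of complexified K\"ahler classes}, arXiv:2209.14157.
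\bibitem{SS} E. Schlitzer and J. Stoppa, \emph{Deformed Hermitian Yang-Mills connections, extended gauge group and scalar curvature}, arXiv:1911.10852.
\bibitem{Sh} H. Shima, \emph{The geometry of Hessian structures}, World Scientific, 2007.
\bibitem{Ve} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.
\bibitem{WY} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013).
\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971).
\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}
\end{document}
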